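\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\bt}{\mathbf{t}}
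\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tot}{Tot}

\title{A Symplectic Mirror for the \\ Fourteenth Hypergeometric Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thirteen of the fourteen hypergeometric variations of Hodge structure of Calabi--Yau threefold type are mirror to smooth weighted complete intersections. The fourteenth calls for a threefold with $(\eta^3, c_2\eta, c_3) = (1, 46, -484)$, and no projective one exists. We construct a simply connected \emph{symplectic} six-manifold with $c_1 = 0$, $b_2 = 1$ and these invariants, and prove that its genus zero Gromov--Witten invariants are the ones predicted by the fourteenth operator.

It is one of five non-K\"ahler manifolds for which we prove a mirror formula. Each is the symplectic sum of a del Pezzo threefold and an elliptic Calabi--Yau threefold. A second member realizes the operator with invariants $(5, 62, -310)$ in the table of van Enckevort and van Straten.
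\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\subsection*{Notation and convention}

\begin{itemize}
\item Varieties are complex. Cohomology has rational coefficients unless others are displayed, and is identified with homology by Poincar\'e duality.
\item All Gromov--Witten (GW) invariants have genus zero.
\item $\NE(V)$ is the monoid of effective curve classes of $V$, with Novikov variables $q^\alpha$.
\item For a divisor class $\xi$, put $(\xi)_m = \prod_{j=1}^m (\xi + jz)$ if $m \ge 0$, and $1/(\xi)_m = \prod_{j=m+1}^{0}(\xi + jz)$ if $m < 0$.
\item Pullbacks along a projection called $\pi$ are usually not written.
\item $\theta = q\frac{d}{dq}$ when there is a single variable $q$.
\end{itemize}

\section{Introduction}

We consider the hypergeometric operators of order four which underlie an integral variation of Hodge structure of type $(1,1,1,1)$ with a point of maximally unipotent monodromy, and ask for the manifolds whose rational curves they count. There are fourteen such operators \cite{DM06}. Thirteen of them, starting with that of the quintic, are attached to smooth complete intersections in weighted projective spaces, where the count is a theorem \cite{Giv96, LLY97, Prz07, CCLT09}. The remaining one, noticed by Almkvist and by Doran and Morgan, is
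\begin{equation}\label{e:14}
\square_{14} = \theta^4 - 12^6\, q\, \bigl(\theta + \tfrac1{12}\bigr)\bigl(\theta + \tfrac5{12}\bigr)\bigl(\theta + \tfrac7{12}\bigr)\bigl(\theta + \tfrac{11}{12}\bigr).
\end{equation}
Its monodromy predicts a Calabi--Yau threefold with $H^2 = \bZ\eta$ and
\[
(\eta^3,\ c_2\eta,\ c_3) = (1,\ 46,\ -484),
\]
see \cite{DM06} and \cite[Table~1]{vEvS06}. The natural candidate is the complete intersection $X_{2,12} \subseteq \bP(1,1,1,1,4,6)$, but it is always singular. In fact no smooth projective Calabi--Yau threefold has these invariants (Appendix~\ref{s:app}).

On the complex side, Clingher, Doran, Lewis, Novoseltsev and Thompson \cite{CDLNT} found the variation defined by \eqref{e:14} in the cohomology of a family of nodal threefolds which have no Calabi--Yau resolution. The problem left is the one on the symplectic side: to find a smooth manifold whose GW invariants are computed by $\square_{14}$. We solve it in this paper.

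Smith, Thomas and Yau \cite{STY02} proposed that mirror symmetry should include non-K\"ahler symplectic manifolds with $c_1 = 0$, and Fine and Panov \cite{FP10} showed that simply connected ones exist. The fourteenth case turns out to be an instance of this proposal.

\subsection{Statement of main results}

Let $\varpi_0, \dots, \varpi_3$ be the Frobenius basis of $\square_{14}$ at $q = 0$. Thus $\sum \varpi_i \epsilon^i = q^\epsilon(1 + O(q))$ is a solution modulo $\epsilon^4$.

\begin{theorem}[= Proposition~\ref{p:top} + Corollaries~\ref{c:nonK} and~\ref{c:14}]\label{t:A}
There is a closed simply connected symplectic six-manifold $M$ with $c_1 = 0$, torsion-free homology and $H^2(M, \bZ) = \bZ\eta$, with the following properties.
\begin{enumerate}
\item[(i)] $(\eta^3, c_2\eta, c_3) = (1, 46, -484)$.
\item[(ii)] The GW invariants $N_m$ of $M$ in degree $m$ satisfy
\[
1 + \sum_{m \ge 1} m^3 N_m e^{mt} = \frac{d^2}{dt^2}\,\frac{\varpi_2}{\varpi_0}, \qquad t = \frac{\varpi_1}{\varpi_0}.
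\]
\item[(iii)] $M$ is not diffeomorphic to a K\"ahler threefold with $c_1 = 0$.
\end{enumerate}
\end{theorem}

So each of the fourteen operators is, after the mirror transform, the quantum differential operator of a closed simply connected symplectic manifold with $b_2 = 1$.

Theorem~\ref{t:A} is one case of a uniform construction. Let $X$ be a smooth projective threefold with $-K_X = 2L$ and $L$ ample. Put $h = c_1(L)$ and assume that $d = h^3 \ge 5$. There are five such del Pezzo threefolds \cite[Theorem~3.3.1]{IP99}. They are listed in Table~\ref{tab}, where $V_5$ is a linear section of $\mathrm{Gr}(2,5)$. Let $D \in |L|$ be smooth, and let $Y \to D$ be a general Weierstrass Calabi--Yau threefold with zero section $E \cong D$. The normal bundles of $E \subseteq Y$ and $D \subseteq X$ are dual, so we can form the symplectic sum
\[
M_X = Y \,\#_{E = D}\, X.
\]

\begin{table}[ht]
\centering
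\begin{tabular}{cccccc}
\toprule
$X$ & $V_5$ & $\bP(T_{\bP^2})$ & $(\bP^1)^3$ & $\Bl_{\pt}\bP^3$ & $\bP^3$ \\
\midrule
$d = h^3$ & $5$ & $6$ & $6$ & $7$ & $8$ \\
$b_2(M_X)$ & $1$ & $2$ & $3$ & $2$ & $1$ \\
$c_2(M_X)\,h$ & $62$ & $72$ & $72$ & $82$ & $92$ \\
$c_3(M_X)$ & $-310$ & $-366$ & $-364$ & $-424$ & $-484$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The manifolds $M_X$. In the last column $h = 2\eta$.}
\label{tab}
\end{table}

\begin{theorem}[= Proposition~\ref{p:top} + Corollary~\ref{c:nonK}]\label{t:B}
The manifold $M_X$ is simply connected and has $c_1 = 0$. A map $M_X \to X$ of degree one identifies the integral even cohomology rings, and the Chern numbers are those of Table~\ref{tab}. The symplectic form of $M_X$ is not K\"ahler.
\end{theorem}

Write $J^X_\beta$ for the coefficient of $q^\beta$ in the small $J$-function of $X$ (see \S\ref{ss:cones}), and set
\begin{equation}\label{e:I}
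I = \sum_{\beta \in \NE(X)} q^\beta\, J^X_\beta\, \frac{(h)_k\,(6h)_{6k}}{(2h)_{2k}\,(3h)_{3k}}, \qquad k = (h, \beta).
\end{equation}
Each coefficient is homogeneous of degree zero when $z$ and the divisor classes have degree one. Hence $I = f + g z^{-1} + O(z^{-2})$, where $f$ is a scalar series and $g$ takes values in $H^2(X)$.

\begin{theorem}[= Theorem~\ref{t:mirror}]\label{t:C}
Let $N_\beta$ be the GW invariant of $M_X$ in the class $\beta \in H_2(M_X, \bZ) = H_2(X, \bZ)$. With $\tau = g/f$, we have
\begin{equation}\label{e:mirror}
\frac{I}{f} = e^{\tau/z}\Bigl(1 + \sum_{\beta \ne 0} N_\beta\, q^\beta e^{(\tau, \beta)}\Bigl(\frac{\beta}{z^2} - \frac{2\,\pt}{z^3}\Bigr)\Bigr).
\end{equation}
\end{theorem}

The right side of \eqref{e:mirror} is the $J$-function of $M_X$, so the formula determines every $N_\beta$. For $X = \bP^3$ it gives Theorem~\ref{t:A}. For $X = V_5$ it gives operator no.~63 of \cite{AESZ}. That operator appears in \cite[Table~1]{vEvS06} with the invariants $(5, 62, -310)$ and with no geometric description. Here too no projective Calabi--Yau threefold has the predicted invariants. Our results concern genus zero, and we make no claim about the higher genus predictions.

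\subsection{Outline of the paper}

The usual proofs of mirror theorems apply to the zero locus of a holomorphic section. Since $M_X$ is not of this form, we first transfer its invariants to an algebraic variety which is.

\subsubsection{The symplectic sum}
In \S\ref{s:geo} we construct $M_X$ and compute its topology. The model for the construction is in dimension four. There the sum of the elliptic surface $E(4)$ and $\bP^2$, along a section and a conic, is a symplectic manifold which violates the Noether inequality \cite{Gom95, FS97}.

\subsubsection{Passage to a normal crossing variety}
The union $Z = Y \cup_D X$ is projective and log smooth. Its logarithmic GW invariants are defined whether or not it has an algebraic smoothing. We prove in \S\ref{s:log} that they equal those of $M_X$. For surgeries along a del Pezzo surface which do come from a projective smoothing, the change of quantum cohomology was determined by Lee, Wang and Wang \cite{LWW25}, and we use a dimension count from their paper.

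\subsubsection{The variety $Z$ as a nef divisor}
The elliptic fibration $Y \to D$ extends to a fourfold $W \to X$. The main observation, in \S\ref{ss:div}, is that $Z$ is a Cartier divisor in the special fiber of a degeneration of $W$. Its line bundle extends to the whole family and is nef on every fiber. The Euler class which computes the invariants of $Z$ can therefore be moved to $W$, without moving the divisor itself. In \S\ref{ss:proof} we evaluate it there by known mirror theorems. The differential equations are derived in \S\ref{s:PF}.

\section{Geometry of the symplectic sums}\label{s:geo}

\subsection{Weierstrass models}

We fix one of the threefolds $X$ of Table~\ref{tab}. It is simply connected with torsion-free homology, and $L$ is very ample. Let $s$ be a section of $L$ with smooth zero locus $D$. This is a del Pezzo surface of degree $d$ with $-K_D = L|_D$.

Let $\pi\colon \cP \to X$ be the stack quotient of the complement of the zero section in $\Tot(L^{-1} \oplus \cO \oplus \cO)$ by $\bC^*$, acting with weights $(1,2,3)$. Write $\cH = \cO_\cP(1)$ and $H = c_1(\cH)$. The fiber coordinates $w$, $x$, $y$ are sections of $\cH \otimes L^{-1}$, $\cH^2$, $\cH^3$. For general $a \in H^0(L^4)$ and $b \in H^0(L^6)$, define
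\[
W = \{y^2 = x^3 + a x w^4 + b w^6\} \subseteq \cP, \qquad \Sigma = W \cap \{w = 0\},
\]
and put $Y = W \cap \pi^{-1}(D)$ and $E = \Sigma \cap Y$.

\begin{lemma}\label{l:W}
The varieties $W$ and $Y$ are smooth and projective, and $\cH$ is nef. Moreover:
\begin{enumerate}
\item[(i)] $\Sigma$ is a section of $W \to X$ with normal bundle $L^{-1}$. On $W$ we have
\begin{equation}\label{e:rel}
\Sigma = H - h, \qquad H\Sigma = 0, \qquad \pi_* H = 1.
\end{equation}
\item[(ii)] $c_1(Y) = 0$, $c_2(Y) = c_2(D) - h^2 + 12hH$ and $c_3(Y) = -60d$.
\item[(iii)] The map $Y \setminus E \to D$ is $3$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The sections $y^2$, $x^3$, $axw^4$, $bw^6$, with $a$ and $b$ varying, span a base point free subsystem $\Lambda$ of $|\cH^6|$. So $\cH$ is nef. After rescaling $x$ and $y$, $W$ is a general member of $\Lambda$. It misses the stacky loci $w = x = 0$ and $w = y = 0$, and Bertini's theorem shows that $W$ and $Y$ are smooth.

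On $\Sigma$ the section $y/x$ trivializes $\cH$, and (i) follows. By adjunction and \eqref{e:rel},
\[
c(Y) = c(D)\,\frac{(1 + E)(1 + 2H)(1 + 3H)}{1 + 6H} = c(D)\,(1 - h + 12hH - 72h^2H).
\]
Since $c_1(D) = h$, this gives (ii).

The locus $w \ne 0$ over $D$ is the smooth fourfold $T = \Tot(L^2 \oplus L^3)|_D$. The map from $T$ to projective space defined by $\Lambda$ has finite fibers, and $Y \setminus E$ is the preimage of a general hyperplane. By the Lefschetz theorem for quasi-finite maps \cite[Part~II, \S1.2]{GM88}, the inclusion $Y \setminus E \to T$ is $3$-connected. As $T$ retracts onto $D$, we get (iii).
\end{proof}

\subsection{The sum}

Let $\omega_X$ be a K\"ahler form on $X$ in the class $h$. The system $|6H|$ defines a morphism $\varphi$ from $Y$ to projective space which embeds every fiber of $Y \to D$ and contracts $E$ to a point. Hence
\[
\omega_Y = \pi^*\omega_X + \varphi^*\omega_{\mathrm{FS}}
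\]
is a K\"ahler form in the class $h + 6H$, and $\pi\colon E \to D$ is a symplectomorphism.

\begin{definition}
Let $(M, \omega) = M_X$ be the symplectic sum \cite{Gom95} of $(Y, \omega_Y)$ and $(X, \omega_X)$ along $E = D$. Let $Z = Y \cup_D X$ be the corresponding normal crossing variety.
\end{definition}

Thus $M = Y^\circ \cup_S X^\circ$, where $Y^\circ$ and $X^\circ$ are the complements of open tubular neighborhoods of the divisors and $S \to D$ is a circle bundle. Collapsing the circles gives a map $M \to Z$. Composing it with the map $Z \to X$ which is $\pi$ on $Y$ and the identity on $X$, we obtain a map of degree one
\[
r\colon M \longrightarrow X.
\]

\begin{example}
Let $X = \bP^3$, so that $s$ is a quadratic form. Contracting $E \cong \bP^1 \times \bP^1$ in $Y$ gives $X_{2,12} \subseteq \bP(1,1,1,1,4,6)$; cf.\ \cite[\S8]{CDLNT}. Its singular point is $\{s = 0\}/\pm 1$, and $X \setminus D = \{s = 1\}/\pm 1$ is the Milnor fiber. So $M$ is obtained by smoothing the singular point of $X_{2,12}$ locally.
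\end{example}

\subsection{Topology and Chern classes}

\begin{proposition}\label{p:top}
The manifold $M$ is simply connected and has torsion-free homology. The map $r^*$ is an isomorphism on integral even cohomology. Under this isomorphism $[\omega] = 7h$, and
\[
c_1(M) = 0, \qquad c_2(M) = c_2(X) + 10h^2, \qquad c_3(M) = c_3(X) - 58d - 24.
\]
In particular $c_2(M)h = 10d + 12$.
\end{proposition}

\begin{proof}
Up to homotopy, $r$ is the map from the homotopy pushout of $Y^\circ \leftarrow S \to X^\circ$ to that of $D \leftarrow S \to X^\circ$. It is therefore $3$-connected by Lemma~\ref{l:W}(iii). So $\pi_1(M) = 1$, and $r$ induces isomorphisms on $H_2$ and $H^2$. As $r$ has degree one, Poincar\'e duality gives the isomorphisms on $H^4$ and $H^6$. It also shows that $H_3(M, \bZ)$ has the same torsion as $H_2(M, \bZ)$, which has none.

Since $H^1(D, \bZ) = 0$, a class in $H^2(Z, \bZ)$ is determined by its restrictions to $Y$ and $X$. The class $(E, -D)$ pulls back to zero on $M$. Indeed, the phases of the canonical sections of $\cO_Y(E)$ and $\cO_X(-D)$, the latter meromorphic, match along $S$ and trivialize the pulled back line bundle. Now $[\omega]$ is the pullback of
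\[
(h + 6H,\ h) = 7(h, h) + 6(E, -D),
\]
so it equals $7h$.

In the neck of the sum, the annuli $u_1u_2 = \varepsilon$ are framed by the vector field $u_1\partial_{u_1} - u_2\partial_{u_2}$. Hence $TM$ is the pullback of the logarithmic tangent bundle of $Z$, which restricts to $T_Y(-\log E)$ and $T_X(-\log D)$. These have total Chern classes $c(Y)/(1 + E)$ and $c(X)/(1 + h)$. Thus $c_1(M)$ is the pullback of $(-E, D)$ and vanishes. For $\xi \in H^2(X)$, Lemma~\ref{l:W} gives
\[
\int_M c_2(M)\,\xi = \int_Y (c_2(Y) + E^2)\,\xi + \int_X (c_2(X) - h^2)\,\xi = \int_X \bigl(11h^2 + c_2(X) - h^2\bigr)\xi.
\]
The Euler number of $M$ is $c_3(Y) + c_3(X) - 2(12 - d)$. Finally $c_2(X)h = 12$, because $c_1(X)c_2(X) = 24$.
\end{proof}

\begin{corollary}\label{c:nonK}
There is no complex structure on $M$ with $c_1 = 0$ for which $h$ or $-h$ is a K\"ahler class. In particular $\omega$ is not K\"ahler. If $X$ is $V_5$ or $\bP^3$, then $M$ is not diffeomorphic to any K\"ahler threefold with $c_1 = 0$.
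\end{corollary}

\begin{proof}
Suppose that $A = \pm h$ is K\"ahler. It is integral, so it is the class of an ample line bundle. In the complex orientation $A^3 = d$, and $c_2A = -\frac12 p_1A = 10d + 12$. Riemann--Roch and Kodaira vanishing give
\[
h^0(A) = \frac{d}{6} + \frac{10d + 12}{12} = d + 1,
\]
which contradicts Proposition~\ref{p:app}. If $b_2(M) = 1$, then one of $\pm h$ is a K\"ahler class for every K\"ahler structure on $M$.
\end{proof}

\section{Preliminaries on Gromov--Witten invariants}

\subsection{Cones and mirror theorems}\label{ss:cones}

Let $V$ be a smooth projective variety and $\cL$ a nef line bundle on it. The spaces $H^0(C, \phi^*\cL)$, for stable maps $\phi\colon C \to V$, form a vector bundle $\cL_{m,\alpha}$ on $\oM_{0,m}(V, \alpha)$. Let $\cL'_{m,\alpha}$ be the subbundle of sections vanishing at the first marked point. Let $\bt(z)$ be a series in the Novikov variables, without constant term and with coefficients in $H^{\mathrm{even}}(V)[z]$. Put
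\begin{equation}\label{e:cone}
\cJ^{\cL}(\bt) = z + \bt(-z) + \sum_{\alpha, m} \frac{q^\alpha}{m!}\, \ev_{1*}\Bigl(\frac{e(\cL'_{m+1,\alpha})}{z - \psi_1}\prod_{i=2}^{m+1} \ev_i^*\bt(\psi_i) \cap [\oM_{0,m+1}(V, \alpha)]^\vir\Bigr).
\end{equation}

We say that a series $\sum q^\alpha I_\alpha$ with $I_0 = 1$ \emph{lies on the $\cL$-twisted cone} if $z\sum q^\alpha I_\alpha = \cJ^\cL(\bt)$ for some $\bt$. In that case $z + \bt(-z)$ is the part of the left side which is polynomial in $z$. For trivial $\cL$ we speak of \emph{the cone of $V$}. The same definitions apply to smooth proper Deligne--Mumford stacks with projective coarse space, using the cohomology of the inertia stack.

The coefficients of the small $J$-function of $V$ are $J^V_0 = 1$ and
\[
J^V_\alpha = \ev_{1*}\Bigl(\frac{1}{z(z - \psi_1)} \cap [\oM_{0,1}(V, \alpha)]^\vir\Bigr), \qquad \alpha \ne 0.
\]
They are homogeneous of degree $-(c_1(V), \alpha)$.

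\begin{theorem}[Quantum Lefschetz \cite{CG07, Tse10, CCIT09, Coa14}]\label{t:QL}
Let $V$ be a smooth proper Deligne--Mumford stack with projective coarse space. Let $\cL$ be the pullback of a nef line bundle on the coarse space, and put $\xi = c_1(\cL)$. If $\sum q^\alpha I_\alpha$ lies on the cone of $V$, then:
\begin{enumerate}
\item[(a)] the series $\sum q^\alpha (\xi)_{(\xi, \alpha)} I_\alpha$ lies on the $\cL$-twisted cone;
\item[(b)] its restriction to the zero locus $V'$ of a transverse section of $\cL$ lies on the cone of $V'$, where curve classes of $V'$ are recorded by their images in $V$.
\end{enumerate}
\end{theorem}

Part (a) is often stated for the $J$-function. Its proof uses only that the series $e^{t\xi/z}\sum q^\alpha e^{t(\xi,\alpha)}I_\alpha$ form a family on the cone, which holds by the divisor equation; see also \cite{CCIT19}.

We also need the mirror theorem for toric bundles, in the special case of $\cP \to X$.

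\begin{theorem}[\cite{Bro14, JTY17}]\label{t:JTY}
The cone of $\cP$ contains a series whose component in the untwisted sector is
\[
\sum_{\beta \in \NE(X)}\ \sum_{n \in \bZ_{\ge 0}} q^\beta p^n\, \frac{J^X_\beta}{(H - h)_{n - (h,\beta)}\,(2H)_{2n}\,(3H)_{3n}}.
\]
Here $q^\beta p^n$ is the Novikov variable of the class with image $\beta$ in $X$ and $H$-degree $n$.
\end{theorem}

\subsection{Gluing formulas}\label{ss:glue}

Let $(V_1, D)$ and $(V_2, D)$ be smooth projective threefolds containing our surface $D$, with dual normal bundles. A relative invariant of $(V_i, D)$ in the class $\alpha$, with $m$ interior marked points and contact orders $\mu_1, \dots, \mu_\rho$, has virtual dimension
\begin{equation}\label{e:vdim}
(c_1(V_i), \alpha) + m + \rho - \textstyle\sum_j \mu_j, \qquad \sum_j \mu_j = (D, \alpha).
\end{equation}

The \emph{gluing sum} is the following sum over connected bipartite trees. The vertices of type $i$ carry curve classes of $V_i$ and the interior insertions placed on $V_i$. The edges carry contact orders $\mu_e$. A tree contributes $\prod \mu_e / |\mathrm{Aut}|$ times the product of the relative invariants of its vertices, with the class of the diagonal of $D \times D$ inserted at each edge.

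We use two versions of the theory.
\begin{enumerate}
\item[(S)] With symplectic relative invariants, the gluing sum gives the GW invariants of the symplectic sum $V_1 \#_D V_2$ \cite{LR01, IP04}. There are no rim tori, since $H_1(D, \bZ) = 0$.
\item[(L)] With the logarithmic invariants of \cite{GS13, Che14, AC14}, the gluing sum gives the logarithmic GW invariants of $V_1 \cup_D V_2$ over the standard log point \cite[Theorem~1.6]{KLR}. No smoothing is required. If $V_1 \cup_D V_2$ is the special fiber of a projective semistable degeneration, these are the GW invariants of the general fiber \cite[Theorem~A.3]{MR20}.
\end{enumerate}
For a smooth projective variety, the absolute symplectic and algebraic invariants coincide \cite{LT99, Sie99}. We will not need the corresponding statement for relative invariants.

\section{From the symplectic sum to the normal crossing variety}\label{s:log}

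For $0 \ne \beta \in H_2(X, \bZ)$, let $N_\beta$ be the GW invariant of $M$ without insertions. Let $N^{\log}_\beta$ be the sum of the logarithmic GW invariants of $Z$, without insertions, over the classes which map to $\beta$ under $Z \to X$. We show that both numbers are given by one expression in absolute invariants of projective threefolds. Eliminating relative invariants by a triangular system is the method of \cite{MP06, HLR08}.

\subsection{Generating series}

Let $P = \bP(L^{-1}|_D \oplus \cO_D)$. It has sections $D_0$ and $D_\infty$ with normal bundles $L^{-1}$ and $L$. We have $D_\infty = D_0 + h$ and $c_1(P) = 2D_\infty$. The next lemma is the dimension count used in \cite[\S4.3]{LWW25}.

\begin{lemma}\label{l:dim}
A relative invariant of $(X, D)$ or $(P, D_\infty)$ without interior marked points vanishes, unless all contact orders are $1$ and all relative insertions are multiples of $\pt$.
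\end{lemma}

\begin{proof}
In both cases $c_1$ is twice the divisor, so \eqref{e:vdim} equals $\rho + \sum \mu_j \ge 2\rho$. The relative insertions have total codimension at most $2\rho$.
\end{proof}

For a curve class $\alpha \ne 0$ of $Y$ or $P$, let $\gamma \in \NE(D)$ be its projection. Let $n = (H, \alpha)$ on $Y$, and $n = (D_\infty, \alpha)$ on $P$. Then $\alpha$ has degree $\rho = n - (h, \gamma)$ on $E$, respectively $D_0$. For $\beta \in \NE(X)$ let $k = (h, \beta)$. We write relative insertions after a bar, with all contact orders equal to $1$, and define
\begin{align*}
R &= \sum_\alpha \frac{\langle\, \mid 1^\rho\rangle^{(Y,E)}_\alpha}{\rho!}\, q^\gamma u^n v^\rho, &
A &= \sum_\alpha \frac{\langle \pt^n \mid 1^\rho\rangle^{(P,D_0)}_\alpha}{n!\,\rho!}\, q^\gamma u^n v^\rho, \\
B &= \sum_\alpha \frac{\langle\, \mid \pt^n\rangle^{(P,D_\infty)}_\alpha}{n!}\, q^\gamma u^n, &
C &= \sum_\beta \frac{\langle\, \mid \pt^k\rangle^{(X,D)}_\beta}{k!}\, q^\beta u^k.
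\end{align*}
Each of these four series has a version (S) and a version (L). The absolute series
\[
\Phi^Y = \sum_\alpha \langle\ \rangle^Y_\alpha\, q^\gamma u^n, \qquad
\Phi^P = \sum_\alpha \frac{\langle \pt^n\rangle^P_\alpha}{n!}\, q^\gamma u^n, \qquad
\Phi^X = \sum_\beta \frac{\langle \pt^k\rangle^X_\beta}{k!}\, q^\beta u^k
\]
are the same in both versions. All sums run over nonzero classes.

A connected curve in $P$ with $\gamma = 0$ lies in one fiber, so it meets at most one of several general points. Hence
\begin{equation}\label{e:lead}
A = uv + (\text{terms with } \gamma \ne 0), \qquad \Phi^P = u + (\text{terms with } \gamma \ne 0).
\end{equation}

\begin{definition}
A \emph{kernel} is a series $K = \sum K_{\gamma,n}\, q^\gamma u^n v^{n - (h,\gamma)}$, summed over $\gamma \in \NE(D)$ and $n \ge \max(1, (h, \gamma))$. If $\Psi$ is a kernel or one of the series above, put
\[
K * \Psi = \lim_{\hbar \to 0}\ \hbar \log \Bigl( e^{K(u,\, \hbar\,\partial/\partial u')/\hbar}\, e^{\Psi(u', v)/\hbar}\Bigr)\Big|_{u' = 0}.
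\]
When $\Psi$ is indexed by classes of $X$, the classes $\gamma$ are pushed forward to $X$.
\end{definition}

Equivalently, regard a monomial $u^iv^j$ as a vertex with $i$ legs of type $u$ and $j$ legs of type $v$. Then $K * \Psi$ is the sum over the connected trees in which the $v$-legs of the $K$-vertices are matched bijectively with the $u$-legs of the $\Psi$-vertices. A tree contributing to $u^n$ has at most $n$ vertices of type $K$ and at most $n$ edges, so each coefficient is a finite sum. The product of two kernels is a kernel. We have
\[
(K * K') * \Psi = K * (K' * \Psi),
\]
since both sides are the sum over connected trees with three layers of vertices.

\subsection{Comparison of the two theories}

\begin{proposition}\label{p:comp}
We have $N_\beta = N^{\log}_\beta$ for all $\beta \ne 0$.
\end{proposition}

\begin{proof}
Fix one of the versions (S), (L). Let $\Phi$ be $\sum N_\beta q^\beta u^k$ in the first and $\sum N^{\log}_\beta q^\beta u^k$ in the second. Apply the gluing formula to $Y \cup_D X$. Apply it also to the degenerations of $Y$, $P$ and $X$ to the normal cones of $E$, $D_\infty$ and $D$. In each of these the new component is a copy of $P$, and we place all point insertions on it. By Lemma~\ref{l:dim}, the four formulas read
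\begin{equation}\label{e:four}
\Phi = R * C, \qquad \Phi^Y = R * B, \qquad \Phi^P = A * B, \qquad \Phi^X = A * C.
\end{equation}

By \eqref{e:lead}, the coefficient of $q^\gamma$ in $K * A - K$ involves only those $K_{\gamma', n}$ with $(h, \gamma') < (h, \gamma)$. Induction on $(h, \gamma)$ therefore produces a kernel $K$ with $K * A = R$. Associativity and \eqref{e:four} give
\[
\Phi^Y = K * \Phi^P, \qquad \Phi = K * \Phi^X.
\]
In the same way, the coefficient of $q^\gamma$ in $K * \Phi^P - K|_{v = 1}$ involves only coefficients of $K$ of lower degree. A kernel is determined by its value at $v = 1$. So the first equation determines $K$ from $\Phi^Y$ and $\Phi^P$, and the second expresses $\Phi$ in terms of $\Phi^Y$, $\Phi^P$ and $\Phi^X$. These three series do not depend on the version, so neither does $\Phi$.
\end{proof}

\section{Proof of the mirror formula}

\subsection{A divisor in a degenerate fourfold}\label{ss:div}

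Let $\cW = \Bl_{\Sigma \times \{0\}}(W \times \bA^1)$, with exceptional divisor $\Pi$, and let $\cS$ be the strict transform of $\Sigma \times \bA^1$. The special fiber is $\cW_0 = W \cup \Pi$. The $\bP^1$-bundle $\Pi \to X$ has disjoint sections $\Sigma_0 = \Pi \cap \cS$ and $\Sigma_\infty = \Pi \cap W$. By Lemma~\ref{l:W}(i), $\Pi \setminus \Sigma_0$ is the total space of $L$, with zero section $\Sigma_\infty$. Let $\zeta$ be the tautological section of $L$ on it. It has a simple pole along $\Sigma_0$. Put
\[
\cL = L \otimes \cO_\cW(\cS).
\]
We give $\cW \to \bA^1$ the log structure defined by the special fiber.

\begin{lemma}\label{l:div}
The line bundle $\cL$ is nef on every fiber of $\cW \to \bA^1$, and it restricts to $\cH$ on the smooth fibers. There is a section $\sigma$ of $\cL|_{\cW_0}$ whose zero scheme is $Z$. With the induced log structure, $Z$ is log smooth over the standard log point, and
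\begin{equation}\label{e:logT}
0 \to T^{\log}_Z \to T^{\log}_{\cW_0}|_Z \to \cL|_Z \to 0
\end{equation}
is exact.
\end{lemma}

\begin{proof}
On a smooth fiber $\cL$ is $L(\Sigma) = \cH$. On the component $W$ of $\cW_0$ it is $L$. On $\Pi$ it is $L(\Sigma_0) \cong \cO(\Sigma_\infty)$, which is nef because $\Sigma_\infty$ has ample normal bundle.

Define $\sigma = s$ on $W$ and $\sigma = s - \zeta$ on $\Pi$. These sections agree along $\Sigma_\infty$, where $\zeta = 0$. The first vanishes on $Y$. The second, as a section of $L(\Sigma_0)$, is nowhere zero along $\Sigma_0$. Its zero scheme is the graph of $s$, a copy of $X$ which meets $\Sigma_\infty$ transversally in $D$. So $\sigma$ cuts out $Y \cup_D X$.

Near a point of $D$ we have $\cW_0 = \{u_1u_2 = 0\} \times \bA^3$ in analytic coordinates, with $\zeta = u_2$ and with $s$ one of the coordinates on $\bA^3$. We may replace that coordinate by $\sigma = s - u_2$. The last two assertions follow.
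\end{proof}

For $0 \ne \alpha \in \NE(W)$, consider the cycle class
\[
\nu_\alpha = e(\cH_{0,\alpha}) \cap [\oM_{0,0}(W, \alpha)]^\vir.
\]
Since $c_1(W) = h$, it has dimension $1 + (h, \alpha) - (H, \alpha) - 1 = -(\Sigma, \alpha)$.

\begin{proposition}\label{p:nu}
If $(\Sigma, \alpha) \ne 0$, then $\nu_\alpha = 0$. For every $\beta \ne 0$,
\[
N_\beta = \sum_{\pi_*\alpha = \beta,\ (\Sigma, \alpha) = 0} \deg \nu_\alpha.
\]
\end{proposition}

\begin{proof}
Let $\cM$ be the stack of basic stable log maps to $\cW/\bA^1$, of genus zero and without marked points, whose class projects to $\alpha$ under $\cW \to W$. It is proper over $\bA^1$. Its virtual class restricts, by Gysin pullback, to the virtual class of each fiber $\cM_t$ \cite{GS13}, \cite[Appendix~A]{MR20}.

As $\cL$ is nef on the fibers and the curves have genus zero, the spaces of sections of $\cL$ along the curves form a vector bundle $\cV$ on $\cM$. Projection to $W$ and stabilization define a proper map
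\[
\mathrm{st}\colon \cM \longrightarrow \oM_{0,0}(W, \alpha) \times \bA^1.
\]
The class $\mathrm{st}_*(e(\cV) \cap [\cM]^\vir)$ has the same restriction to $t = 1$ and to $t = 0$. Thus
\begin{equation}\label{e:spec}
\nu_\alpha = \mathrm{st}_*\bigl(e(\cV) \cap [\cM_0]^\vir\bigr).
\end{equation}

The section $\sigma$ induces a section of $\cV$ over $\cM_0$. The embedding $Z \to \cW_0$ is strict, so the zero locus of this section is the stack $\cM_Z$ of basic stable log maps to $Z$ with projected class $\alpha$. The obstruction theories of $\cM_Z$ and $\cM_0$ are relative to the same stack of log curves. They are obtained by pushing forward $T^{\log}_Z$ and $T^{\log}_{\cW_0}$ from the universal curve, so \eqref{e:logT} makes them compatible, with difference $\cV$. Functoriality of virtual classes \cite{KKP03} shows that $e(\cV) \cap [\cM_0]^\vir$ is the pushforward of $[\cM_Z]^\vir$.

The pullback of $\Sigma$ to $\cW$ is $\cS + \Pi$. A stable log map without marked points has degree zero on $\Pi$, by the balancing condition. If it maps to $Z$, it also has degree zero on $\cS$, because $Z \cap \cS = \varnothing$. Hence $\cM_Z$ is empty unless $(\Sigma, \alpha) = 0$, and the first assertion follows from \eqref{e:spec}. Taking degrees in \eqref{e:spec} and summing over $\alpha$ gives $N^{\log}_\beta$, which is $N_\beta$ by Proposition~\ref{p:comp}.
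\end{proof}

\subsection{Evaluation on the smooth fourfold}\label{ss:proof}

We record a class $\alpha \in \NE(W)$ by the monomial $q^\beta p^n$, where $\beta = \pi_*\alpha$ and $n = (H, \alpha)$. Since $h + H$ is ample, each monomial comes from finitely many classes. With $k = (h, \beta)$ we have $(\Sigma, \alpha) = n - k$, and we call this number the \emph{excess} of the monomial.

\begin{lemma}\label{l:IW}
The series $I^W = \sum q^\beta p^n I_{\beta,n}$, summed over $\beta \in \NE(X)$ and integers $n \ge 0$, with
\[
I_{\beta,n} = J^X_\beta\, \frac{(H)_n\,(6H)_{6n}}{(\Sigma)_{n-k}\,(2H)_{2n}\,(3H)_{3n}},
\]
lies on the $\cH$-twisted cone of $W$.
\end{lemma}

\begin{proof}
The nef line bundle $\cH^6$ descends to the coarse space of $\cP$. Apply Theorem~\ref{t:QL}(b) to the series of Theorem~\ref{t:JTY} and the hypersurface $W$. The twisted sectors restrict to zero, because $W$ misses the stacky locus. Then apply Theorem~\ref{t:QL}(a) to the variety $W$ and the nef line bundle $\cH|_W$.
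\end{proof}

The series $I^W$ contains arbitrarily high powers of $z$, so it is not a $J$-function up to a change of variables. Proposition~\ref{p:nu} lets us discard the terms responsible for this.

\begin{theorem}\label{t:mirror}
The identity \eqref{e:mirror} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:IW}, $zI^W = \cJ^{\cH}(\bt)$, where $z + \bt(-z)$ is the polynomial part of $zI^W$. The coefficient $I_{\beta,n}$ is homogeneous of degree $n - k$. If $n < k$ it is divisible by $\Sigma$, so $zI_{\beta,n}$ contains only negative powers of $z$. Hence every monomial in $\bt$ has nonnegative excess.

Multiply the identity by $H$. In \eqref{e:cone} this replaces $e(\cH'_{m+1,\alpha})$ by $e(\cH_{m+1,\alpha})$. For $\alpha \ne 0$, the class
\[
e(\cH_{m+1,\alpha}) \cap [\oM_{0,m+1}(W, \alpha)]^\vir
\]
is the flat pullback of $\nu_\alpha$ under the forgetful map. By Proposition~\ref{p:nu}, only classes $\alpha$ of excess zero contribute. The excess is additive, so the part of excess zero of our identity is
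\begin{equation}\label{e:zero}
H \cdot z I^0 = H \cdot \cJ^{\cH}(\bt^0),
\end{equation}
where $I^0$ and $\bt^0$ are the parts of excess zero of $I^W$ and $\bt$.

The coefficients of $I^0$ are homogeneous of degree zero. So $I^0 = \tilde f + \tilde g z^{-1} + O(z^{-2})$, with $\tilde f$ scalar and with $\tilde g$ in the span of $H^2(X)$ and $\Sigma$. Thus $\bt^0(\psi) = (1 - \tilde f)\psi + \tilde g$. The dilaton equation gives $\cJ^\cH(\bt^0) = \tilde f\, \cJ^\cH(\tilde\tau)$, where $\tilde\tau = \tilde g/\tilde f$.

For $\alpha$ of excess zero, $\nu_\alpha$ is a zero-cycle. Its pullback to $\oM_{0,1}(W, \alpha)$ is a combination of the corresponding domain curves. Each of these curves maps to the class $\alpha$, and $\psi_1$ has degree $-2$ on it. The divisor equation therefore turns \eqref{e:zero} into
\begin{equation}\label{e:onW}
H \cdot \frac{I^0}{\tilde f} = e^{\tilde\tau/z}\Bigl(H + \sum_{\alpha \ne 0,\ (\Sigma,\alpha) = 0} \deg(\nu_\alpha)\, q^{\beta}p^{k}\, e^{(\tilde\tau, \alpha)}\Bigl(\frac{\alpha}{z^2} - \frac{2\,\pt}{z^3}\Bigr)\Bigr).
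\end{equation}

The exponent of $p$ is now determined by $\beta$, and we set $p = 1$. The class $\Sigma$ annihilates $H$, $\pt$ and every $\alpha$ in the sum. So we may put $\Sigma = 0$, that is $H = h$, inside $I^0$ and $\tilde\tau$. This turns $I^0$, $\tilde f$, $\tilde\tau$ into the pullbacks of the series $I$, $f$, $\tau$ of \eqref{e:I} and \eqref{e:mirror}. Finally we push \eqref{e:onW} forward to $X$. Since $\pi_*H = 1$, Proposition~\ref{p:nu} gives \eqref{e:mirror}.
\end{proof}

\section{Picard--Fuchs equations and instanton numbers}\label{s:PF}

We set $z = 1$. Cancelling common factors gives
\begin{equation}\label{e:factor}
\frac{(h)_k\,(6h)_{6k}}{(2h)_{2k}\,(3h)_{3k}} = \prod_{j=0}^{k-1} 12\,(6h + 6j + 1)(6h + 6j + 5).
\end{equation}

\subsection{The fourteenth case}

\begin{corollary}\label{c:14}
The manifold $M_{\bP^3}$ satisfies Theorem~\textup{\ref{t:A}(ii)}.
\end{corollary}

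\begin{proof}
Here $h = 2\eta$. For $m$ times the class of a line we have $k = 2m$ and $J^X_m = (\eta)_m^{-4}$. Write $I = \sum q^m I_m$ and $\xi = \eta + m$. By \eqref{e:factor},
\[
(\xi + 1)^4\, I_{m+1} = 144\,(12\xi + 1)(12\xi + 5)(12\xi + 7)(12\xi + 11)\, I_m.
\]
Since $\eta^4 = 0$, this says that $\square_{14}(q^\eta I) = 0$. Hence $q^\eta I = \sum \varpi_i\eta^i$. Multiply \eqref{e:mirror} by $q^\eta$ and compare the coefficients of $\eta$ and $\eta^2$. With $t = \varpi_1/\varpi_0$ we find
\[
\frac{\varpi_2}{\varpi_0} = \frac{t^2}{2} + \sum_{m \ge 1} m N_m e^{mt}.
\]
Differentiating twice gives the assertion.
\end{proof}

\begin{example}
The coefficient of $\eta^2$ in $I_1$ is $N_1 = 678816$. As a check, we compute this number from \eqref{e:four}, without using $W$.

Let $\ell$ be the fiber class of $Y$, and let $\gamma$ be one of the two rulings of $E = \bP^1 \times \bP^1$. The instanton numbers of $Y$ in the classes $\ell$, $2\ell$ and $\gamma + 2\ell$ are $480$, $480$ and $282888$; see \cite{KMPS10}. Including double covers, we get
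\[
R = 480\,uv + 540\,u^2v^2 + R_{\gamma,2}\, q^\gamma u^2 + \cdots.
\]
In $B$ the coefficient of $q^\gamma u$ is $1$ and that of $q^\gamma u^2$ is $0$. So $\Phi^Y = R * B$ gives $R_{\gamma,2} = 282888 - 2 \cdot 540 = 281808$. One line of $\bP^3$ passes through two general points of $D$. Hence $\Phi = R * C$ gives
\[
N_1 = 2 \cdot 281808 + \tfrac12 \cdot 480^2 = 678816.
\]
\end{example}

\subsection{Hadamard products}

For $X = V_5$, $\bP(T_{\bP^2})$ and $(\bP^1)^3$, let $(\kappa, \lambda, \mu)$ be $(11, 3, 1)$, $(7, 2, 8)$ and $(10, 3, -9)$ respectively. These triples belong to three of Zagier's sporadic sequences \cite{Zag09}. Let $J_k$ be the sum of the $J^X_\beta$ with $(h, \beta) = k$. It satisfies
\begin{equation}\label{e:rec}
(h + k + 1)^4 J_{k+1} = \bigl(\kappa(h + k)(h + k + 1) + \lambda\bigr)J_k + \mu J_{k-1};
\end{equation}
see \cite[\S3.2.1]{LWW25}, and \cite{BCKvS98} for the Grassmannian underlying $V_5$.

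\begin{corollary}
In these three cases, specialize $q^\beta$ to $q^{(h, \beta)}$. Then $q^hI$ is annihilated by
\begin{multline*}
\theta^4 - 12\,q\,(6\theta + 1)(6\theta + 5)(\kappa\theta^2 + \kappa\theta + \lambda) \\
- 144\,\mu\, q^2 (6\theta + 1)(6\theta + 5)(6\theta + 7)(6\theta + 11).
\end{multline*}
If $\varpi_0, \dots, \varpi_3$ is the Frobenius basis of this operator and $t = \varpi_1/\varpi_0$, then
\[
d + \sum_{\beta \ne 0} (h, \beta)^3 N_\beta\, e^{(h,\beta)t} = d \cdot \frac{d^2}{dt^2}\,\frac{\varpi_2}{\varpi_0}.
\]
\end{corollary}

\begin{proof}
The differential equation follows from \eqref{e:factor} and \eqref{e:rec}. Hence $q^hI = \sum \varpi_ih^i$. Multiply \eqref{e:mirror} by $h\,q^h$, integrate over $X$, and differentiate twice in $t$.
\end{proof}

For $X = V_5$ this is the operator no.~63 of the introduction, and $N_1 = 3420$.

\begin{corollary}
Define $n_\beta$ by $N_\beta = \sum_{j \mid \beta} j^{-3}\, n_{\beta/j}$. Then all $n_\beta$ are integers. In particular the instanton numbers of $\square_{14}$, normalized by $\eta^3 = 1$, are integers.
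\end{corollary}

\begin{proof}
This is the genus zero part of the Gopakumar--Vafa formula, which holds for every closed symplectic six-manifold with $c_1 = 0$ \cite{IP18}.
\end{proof}

\appendix
\section{On polarized Calabi--Yau threefolds with many sections}\label{s:app}

Polarized Calabi--Yau threefolds of small $\Delta$-genus were studied by Oguiso \cite{Ogu91}. We claim no novelty for the following statement, and include a direct proof.

\begin{proposition}\label{p:app}
Let $V$ be a smooth projective threefold with $K_V \equiv 0$, and let $A$ be an ample divisor with $d = A^3 \ge 5$. Then $h^0(A) \ne d + 1$.
\end{proposition}

\begin{proof}
Suppose that $h^0(A) = d + 1$. The $\Delta$-genus $3 + d - h^0(A)$ is then $2$. By Fujita's inequality \cite[Theorem~4.2]{Fuj90}, the base locus of $|A|$ has dimension less than the $\Delta$-genus, hence at most one.

Resolve the base ideal by a map $\mu\colon V' \to V$ which is an isomorphism off the base locus. Write $\mu^*A = G + F$, with $|G|$ free and $F$ the fixed part. Every exceptional divisor occurs in $F$. Let $T \subseteq \bP^d$ be the image of the morphism defined by $|G|$.

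If $T$ is a curve, then $A \equiv mS$ for a divisor $S$ and an integer $m \ge \deg T \ge d$. This gives $d \ge d^3$, which is false.

If $T$ is a threefold, let $\Gamma$ be the intersection of two general members of $|G|$. It is a smooth connected curve. On it $G$ has degree $e = G^3 \le d$ and at least $d - 1$ independent sections. By adjunction $2g(\Gamma) - 2 \ge 2e$. Clifford's theorem then gives $d - 1 \le e/2 + 1$, so $d \le 4$.

Now let $T$ be a surface, and let $\Gamma$ be a component of a general fiber of $V' \to T$. Then $G^2 \equiv m\Gamma$ with $m \ge \deg T \ge d - 1$. From $d \ge \mu^*A \cdot G^2$ we get $\mu^*A \cdot \Gamma = 1$, that is, $F \cdot \Gamma = 1$. So $\Gamma$ meets exactly one component $F_1$ of $F$. This component has multiplicity one, satisfies $F_1 \cdot \Gamma = 1$, and dominates $T$. Its discrepancy equals $K_{V'} \cdot \Gamma = 2g(\Gamma) - 2$, and is therefore even.

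Let $\mathfrak{m}$ be the maximal ideal at the generic point of $B = \mu(F_1)$. As $F_1$ dominates the nondegenerate variety $T$, every nonzero section of $A$ vanishes to order exactly one along $F_1$. Hence $H^0(A)$ injects into $\mathfrak{m}/\mathfrak{m}^2$. Since $d + 1 > 3$, $B$ is not a point, so it is a curve.

Choose generators $s_1$, $s_2$ of $\mathfrak{m}$, with $s_1$ a section of $A$. On $F_1$, all ratios of sections of $A$ lie in the field generated over $\bC(B)$ by the restriction of $s_2/s_1$. This field contains $\bC(T)$, so that restriction is transcendental over $\bC(B)$. Therefore $F_1$ defines the same valuation as the blow-up of $B$ at its generic point. Its discrepancy is then $1$, a contradiction.
\end{proof}

By Riemann--Roch, this excludes a smooth projective Calabi--Yau threefold with $(\eta^3, c_2\eta) = (5, 62)$ or $(1, 46)$ for an ample class $\eta$. Take $A = \eta$ in the first case and $A = 2\eta$ in the second.

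\end{document}
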